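\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ja}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Random matrix models with an extensive number of logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $U(N)$ invariant ensembles whose confinement has up to order $N$ logarithmic singularities. On the scale of the level spacing, the two-point kernel is proved to converge to the reproducing kernel of a weighted Paley--Wiener space. The limit depends only on the local Dyson density and on the local arrangement of the singularities. One singularity gives the Bessel law, and a periodic array gives a closed formula. Independent random singularities give a new universal process in a random environment. This process screens the singularities up to $O(\log L)$ in a window of length $L$, so its counting function has Gaussian fluctuations of order $\sqrt L$. At the soft edge, the Tracy--Widom law is replaced by a Gaussian law on the scale $(\log N/N)^{1/2}$.
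\end{abstract}

\section{Introduction and basic formulas}

Local eigenvalue statistics of invariant matrix models forget almost all details of the confinement. For this reason one model can describe systems as different as the QCD Dirac operator and a quantum dot. A logarithmic singularity is one of the details that they remember. We consider the $U(N)$ invariant ensemble with joint eigenvalue density
\begin{equation}\label{model}
\frac1{Z_N}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{k=1}^N\exp\{-2NV(\lambda_k)+2h(\lambda_k)\},
\end{equation}
\begin{equation}\label{charges}
h(z)=\int\log|z-t|\,d\xi(t),\qquad \xi=\sum_{j=1}^M\alpha_j\delta_{e_j}-n(t)\,dt .
\end{equation}
Here $V$ is the regular part of the confinement. Each singularity acts as a fixed charge $\alpha_j$ at the point $e_j$, and all $\alpha_j$ lie in a fixed compact subset of $(-\frac12,\infty)$. The background $n$ serves only to move the mean field of the charges from $h$ to $V$.

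For $M=1$, Kanzieper and Freilikher \cite{KF} argued from an asymptotic Schr\"odinger equation that the correlations are fixed by Dyson's density and the strength of the singularity. The resulting Bessel law at the origin, obtained for integer $\alpha$ in \cite{ADMN}, was proved for all $\alpha>-\frac12$ in \cite{KV}. Two merging singularities were treated in \cite{CF}, and determinant asymptotics are known for any fixed number of them \cite{Fahs,CFWW}. The sine law in the bulk and the Airy law at the edge are classical \cite{DKMVZ,LL}. For an edge that carries a singularity or is multicritical, see \cite{BS,DDL}. Microscopic deformations of other particular kinds appear in \cite{KM,GS}. The most general results concern an $N$-independent measure. For these, regularly varying scaling limits are completely classified and correspond to power-law weights \cite{ELW}, while self-similar measures give limit cycles \cite{EKLY}. To our knowledge, no universality theorem allows singularities that are as dense as the eigenvalues.

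Our purpose is to treat this regime, in which the limiting weight has no scale invariance and need not be polynomially bounded. The principle of \cite{KF} is extended to arbitrary arrangements of charges with sublinear discrepancy, Theorems \ref{t1}--\ref{t3}. For random charges we obtain the bulk limit and its screening rule, Theorem \ref{t4}, and the law of the largest eigenvalue, Theorem \ref{t5}.

The density (\ref{model}) is the squared Slater determinant of $N$ fictitious fermions. Their one-particle states are $P(\lambda)e^{-NV+h}$ with $\deg P<N$. If $P_k$ are the orthonormal polynomials, every correlation function is a determinant of the weighted two-point kernel, whose polynomial part is
\begin{equation}\label{CD}
\sum_{k<N}P_k(z)\overline{P_k(\zeta)}=c_N\frac{P_N(z)\overline{P_{N-1}(\zeta)}-P_{N-1}(z)\overline{P_N(\zeta)}}{z-\bar\zeta},\qquad c_N>0 .
\end{equation}
This kernel depends only on the space of occupied states. We therefore pass to the limit in that space, and not in an equation for $P_N$. The description of limits by spaces of entire functions goes back to Lubinsky \cite{Lub}. Pairing a pointwise bound with a $\bar\partial$-construction is standard for Bergman kernels \cite{Berman}.

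Throughout, $z=x+iy$ and $\ja z=1+|z|$. The Poisson integral is $\cP[\phi](z)=\pi^{-1}\int|y|\,|t-z|^{-2}\phi(t)\,dt$, and $C,c$ are positive constants independent of $N$.

\section{Effective one-particle space}

We assume that $V$ is locally Lipschitz, that $\liminf_{|\lambda|\to\infty}V(\lambda)/|\lambda|>0$, and that its equilibrium measure has a bounded density $\nu_D$. This is Dyson's density, normalized to mass one. Its support $S$ is compact, and with a suitable constant \cite{ST}
\[
U(z)=\int\log|z-t|\,\nu_D(t)\,dt+{\rm const}
\]
satisfies $U\le V$ on $\R$ and $U=V$ on $S$. Fix a point $\lambda_0$ where $\nu_D$ is continuous and $\rho=\nu_D(\lambda_0)>0$. Real-analytic potentials of the above growth qualify wherever $\nu_D>0$ \cite{DKM}.

Put $s=N(\lambda-\lambda_0)$. In this section $e^{2h}$ is replaced by an arbitrary weight $w_N(s)$. For $0<\theta<1$ and $\Gamma\ge1$, let $\cW(\theta,\Gamma)$ be the class of weights with
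\begin{equation}\label{W}
\log\int_{x-1}^{x+1}w\le\Gamma\ja x^\theta,\qquad\int_{x-1}^{x+1}\log^-w\le\Gamma\ja x^\theta\qquad(x\in\R).
\end{equation}
Our hypothesis is
\begin{equation}\label{H}
w_N\in\cW(\theta,\Gamma)\ \text{ for all }N,\qquad w_N\to w\ \text{ in }L^1_{\rm loc}.
\end{equation}
By Fatou's lemma, $w\in\cW(\theta,\Gamma)$.

\subsection{The limiting space}

Let $\cB_\rho$ consist of the entire functions of exponential type at most $\pi\rho$ with $\|f\|^2=\int|f|^2w<\infty$. Since $2\log^+|f|\le|f|^2w+\log^-w$, such an $f$ belongs to the Cartwright class. It therefore obeys $\log|f(z)|\le\pi\rho|y|+\cP[\log|f|](z)$ \cite{Levin}, and Jensen's inequality gives
\begin{equation}\label{jensen}
\pi|y|\,|f(z)|^2\le\|f\|^2\exp\{2\pi\rho|y|-\cP[\log w](z)\}.
\end{equation}
Average the logarithm of (\ref{jensen}) over unit discs and use (\ref{W}). This yields $|f(z)|\le C\|f\|\exp\{\pi\rho|y|+C|z|^\theta\}$ everywhere. Thus $\cB_\rho$ is a Hilbert space with a reproducing kernel $K_\rho(z,\zeta)$.

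Let $\cB_{\rho-}$ be the closure of $\bigcup_{\rho'<\rho}\cB_{\rho'}$, with kernel $K_{\rho-}$. Call $\rho$ \emph{exceptional} for $w$ if $\cB_{\rho-}\ne\cB_\rho$. The spaces $\cB_\rho\ominus\cB_{\rho-}$ are mutually orthogonal in $L^2(w)$, so at most countably many densities are exceptional.

Fix $\theta<\eta<\eta'<1$. Two auxiliary functions will be used. The first is the classical multiplier $m(z)=\prod_{k\ge1}\sin(zk^{-1/\eta'})/(zk^{-1/\eta'})$, and $m_\epsilon$ denotes its dilate of type $\pi\epsilon$. From $|\sin z/z|\le e^{|y|}\min(1,1/|z|)$ we get
\begin{equation}\label{mult}
|m_\epsilon(z)|\le C_\epsilon\exp\{\pi\epsilon|y|-c_\epsilon|z|^{\eta'}\},\qquad|m_\epsilon(x)|\le1\le m_\epsilon(iy).
\end{equation}
If $f\in\cB_{\rho'}$ with $\rho'<\rho$, then $fm_\epsilon\to f$ in norm as $\epsilon\to0$. Hence $\cB_{\rho-}$ has a dense subset of functions satisfying
\begin{equation}\label{decay}
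|f(z)|\le C\exp\{\pi\rho|y|-c|z|^{\eta'}\}.
\end{equation}

The second function is the barrier
\[
\psi_{\eta,T}(z)=\int_1^T\log|1-z^2/t^2|\,t^{\eta-1}dt,\qquad T\ge2 .
\]
Up to a constant, it is the logarithmic potential of $|t|^{\eta-1}dt$ on $1<|t|<T$. With constants depending only on $\eta$,
\begin{equation}\label{barrier}
\psi_{\eta,T}(z)\le C|z|^\eta,\qquad\psi_{\eta,T}(x)\ge c\min(|x|,T)^\eta-C\quad(x\in\R).
\end{equation}
The first bound follows from $|1-z^2/t^2|\le1+|z|^2/t^2$. For the second, the function $\mathcal I(\sigma)=\int_0^\sigma\log|1-t^{-2}|\,t^{\eta-1}dt$ first increases and then decreases to $(\pi/\eta)\cot(\pi\eta/2)>0$. For $|x|\le2T$ we have $\psi_{\eta,T}(x)\ge|x|^\eta\mathcal I(T/|x|)-C\log(2+|x|)$. For $|x|>2T$ the logarithm in the integrand is at least $\log3$.

\subsection{Convergence of the two-point kernel}

The rescaled density $\rho_N(t)=\nu_D(\lambda_0+t/N)$ has mass $N$ and support $S_N\subset[-CN,CN]$. Define
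\[
u_N(z)=\int\Big(\log\Big|1-\frac zt\Big|+\frac xt\,1_{|t|>1}\Big)\rho_N(t)\,dt .
\]
Then $NU(\lambda_0+z/N)=u_N(z)+\Re l_N(z)$, where $l_N$ is real affine with slope $O(\log N)$. Dominated convergence gives $u_N\to\pi\rho|y|$ locally uniformly. Also $u_N(iy)\le C|y|$.

Put $Q_N(s)=NV(\lambda_0+s/N)-l_N(s)$. Thus $Q_N\ge u_N$, with equality on $S_N$. The occupied states form the space
\[
\mathcal H_N=\{Pe^{-l_N}:\deg P<N\},\qquad\|f\|_N^2=\int|f|^2W_N,\qquad W_N=e^{-2Q_N}w_N .
\]
If $K_N$ is its reproducing kernel, the two-point kernel in the variable $s$ is $K_N(s,s')\sqrt{W_N(s)W_N(s')}$. Note that $W_N\to w$ in $L^1_{\rm loc}$.

Choose $\delta_0>0$ with $\nu_D\ge\rho/2$ on $[\lambda_0-\delta_0,\lambda_0+\delta_0]$, and set
\[
\psi_N=\tfrac\rho2\,\psi_{\eta,\delta_0N},\qquad\Phi^\pm_N=u_N\pm\psi_N .
\]
Both $\Phi_N^\pm$ are subharmonic. Their Riesz measures lie on $S_N$ and have uniformly bounded densities. Consequently they oscillate by at most $C\log(2+|x|)$ on the disc of radius $3$ about any real $x$. The same bound holds for $Q_N$ on $[x-1,x+1]$ when $x\in S_N$. Indeed, $Q_N=u_N$ there if $|x|\le\delta_0N-1$, and otherwise we use the Lipschitz bound on $V$. Finally, (\ref{barrier}) and the growth of $V$ give
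\begin{equation}\label{gain}
Q_N(x)-\Phi^-_N(x)\ge c|x|^\eta-C\qquad(x\in\R).
\end{equation}

\emph{Bounded sequences have limits in $\cB_\rho$.} Let $0\ne f\in\mathcal H_N$. The function $\log|f|-\Phi_N^+$ is subharmonic off $S_N$ and tends to $-\infty$ at infinity. So $\mu=\max|f|e^{-\Phi_N^+}$ is attained at some $x\in S_N$.

A subharmonic function $v\le0$ on the disc of radius $3$ about $x$ satisfies
\begin{equation}\label{harnack}
\int_{x-1}^{x+1}|v(t)|\,dt\le C|v(x)|,
\end{equation}
by the Riesz decomposition and Harnack's inequality. Apply this to $\log|f|$ minus its supremum on the disc, for which $|v(x)|\le C\log(2+|x|)$. Jensen's inequality, (\ref{W}) and (\ref{barrier}) then give
\[
\|f\|_N^2\ge2\exp\Big\{\frac12\int_{x-1}^{x+1}\log(|f|^2W_N)\Big\}\ge\mu^2e^{2\psi_N(x)-C\ja x^\theta}\ge c\mu^2 .
\]
Therefore
\begin{equation}\label{upper}
|f(z)|\le C\|f\|_N\exp\{u_N(z)+C|z|^\eta\}.
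\end{equation}
By Montel's theorem, any sequence $f_N\in\mathcal H_N$ of bounded norm has a locally uniformly convergent subsequence. Its limit $f$ lies in $\cB_\rho$, and $\|f\|\le\liminf\|f_N\|_N$ along that subsequence.

\emph{Functions satisfying (\ref{decay}) are limits.} We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}. For subharmonic $\Phi$, the equation $\bar\partial v=G$ has a solution with
\[
\int|v|^2e^{-2\Phi}(1+|z|^2)^{-2}\le\int|G|^2e^{-2\Phi},
\]
both integrals being over the plane. Let $R_N\to\infty$ so slowly that $|u_N-\pi\rho|y||\le1$ for $|z|\le R_N+1$. Let $\chi_N$ be a cutoff supported in this disc, equal to one for $|z|\le R_N$, with bounded gradient. On its support,
\[
|f|e^{-\Phi_N^-}\le C\exp\{C|z|^\eta-c|z|^{\eta'}\}.
\]
Solve $\bar\partial v_N=f\bar\partial\chi_N$ with $\Phi=\Phi_N^-$. The weighted norm of $v_N$ tends to zero. Hence the entire functions $f_N=\chi_Nf-v_N$ converge to $f$ locally uniformly, and
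\begin{equation}\label{l2}
\int|f_N|^2e^{-2\Phi_N^-}(1+|z|^2)^{-2}\le C .
\end{equation}
At infinity, $\Phi_N^-+\Re l_N$ grows like $\log|z|$ times the mass of $\Phi_N^-$, which is less than $N-1$ for large $N$. So (\ref{l2}) forces $f_Ne^{l_N}$ to be a polynomial of degree less than $N$, that is, $f_N\in\mathcal H_N$.

The mean value inequality and (\ref{l2}) give $|f_N(x)|\le C\ja x^Ce^{\Phi_N^-(x)}$. By (\ref{gain}) and (\ref{W}),
\[
\int_{x-1}^{x+1}|f_N|^2W_N\le Ce^{-c|x|^\eta}.
\]
The tails are thus uniformly small, and $\|f_N\|_N\to\|f\|$.

\emph{Identification of the limit.} The function $K_N(\cdot,\zeta)$ minimizes $\|f\|_N^2-2\Re f(\zeta)$ over $\mathcal H_N$, and its norm is bounded by (\ref{upper}). Let $k\in\cB_\rho$ be one of its subsequential limits. The two preceding steps show that
\[
\|k\|^2-2\Re k(\zeta)\le\|f\|^2-2\Re f(\zeta)\qquad\text{for all }f\in\cB_{\rho-}.
\]
If $\rho$ is not exceptional, $k$ is the unique minimizer in $\cB_\rho$, namely $K_\rho(\cdot,\zeta)$. Montel's theorem makes the convergence locally uniform in both variables. Hadamard's inequality bounds the terms of the Fredholm series for the local probabilities, so these converge too. We have proved the following statement.

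\begin{theorem}\label{t1}
Assume (\ref{H}), and let $\rho=\nu_D(\lambda_0)$ lie outside the at most countable exceptional set of $w$. Then $K_N\to K_\rho$ locally uniformly on $\mathbb C^2$. In every bounded window, the rescaled eigenvalues converge in total variation to the determinantal process with kernel
\begin{equation}\label{limit}
\sqrt{w(s)}\,K_\rho(s,s')\sqrt{w(s')} .
\end{equation}
\end{theorem}

The value $\theta=1$ cannot be allowed. A smooth Lipschitz change of $V$ that vanishes to second order at $\lambda_0$ can be written as such a weight, with $w=1$, yet it can change $\rho$.

\subsection{Absence of exceptional densities}

Exceptional densities can occur; see \cite{BB} for the general phenomenon. For example, let $w$ be $(1+s^2)^{-1}$ plus uniform bumps of unit mass on the intervals $|s-k|\le1/(10+10k^2)$, $k\in\mathbb Z$. By Kadec's theorem, the $L^2(w)$ and $L^2$ norms are equivalent on the ordinary Paley--Wiener space of type $\pi$. By (\ref{decay}), that space contains $\cB_{1-}$. It does not contain $\sin\pi s\in\cB_1$. We now show that this cannot happen if (\ref{W}) holds, on average, about every centre.

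\emph{An identity.} For $y>0$, the kernel of $\mathcal H_N$ with its weight $W$ obeys
\begin{equation}\label{ident}
\frac12\partial_y\log K(z,z)=\int\frac y{|t-z|^2}\Big[K(t,t)-\frac{|K(t,z)|^2}{K(z,z)}\Big]W(t)\,dt .
\end{equation}
To see this, compute the Gram determinant of the polynomials in the basis $1,(t-z),(t-z)t,\dots$. Up to a factor independent of $y$, it expresses $K(z,z)$ as the Gram determinant of $1,\dots,t^{N-2}$ with the extra weight $|t-z|^2$. Differentiating that determinant gives (\ref{ident}), since the bracket is the diagonal kernel of the subspace vanishing at $z$.

The identity passes to the limit. Take a non-exceptional $\rho$, put $w_N=w$, and choose a Gaussian $V$ with $\nu_D(\lambda_0)=\rho$. The subtracted term in (\ref{ident}) involves a probability density and contributes at most $1/y$. Integrate at $x=0$ over $1\le y\le2Y$, and use (\ref{upper}) and $K_N(i,i)\ge c$. This gives
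\[
\int_{|t|>Y}t^{-2}K_N(t,t)W_N(t)\,dt\le C/Y .
\]
So the tails are uniformly small, and (\ref{ident}) holds for $K_\rho$ with $W=w$. For arbitrary $\rho$, both $K_{\rho-}$ and $K_\rho$ are monotone limits of such kernels, so they satisfy it as well.

By (\ref{CD}), $yK_N(z,z)$ is a positive harmonic function times the squared modulus of a zero-free analytic function. Hence $\log(yK_N(z,z))$ is superharmonic for $y>0$. The same limits show this for $K_\rho$.

\emph{A test for exceptional densities.} Suppose $\rho$ is exceptional, and put $r(y)=K_{\rho-}(iy,iy)/K_\rho(iy,iy)$. The two normalized kernels at $iy$ have inner product $\sqrt r$. The difference of the rank-one projections onto them therefore has eigenvalues $\pm\sqrt{1-r}$. Subtracting the two identities (\ref{ident}), we find
\[
-\frac y2\,\partial_y\log r\ge\int\frac{y^2}{t^2+y^2}\,(K_\rho-K_{\rho-})(t,t)\,w(t)\,dt-\sqrt{1-r}.
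\]
The integral increases to $\dim(\cB_\rho\ominus\cB_{\rho-})\ge1$. Thus $d\log r/d\log y\le-r+o(1)$, which implies
\begin{equation}\label{rzero}
r(y)\to0\qquad(y\to\infty).
\end{equation}

\emph{The defect.} Measure the loss in (\ref{jensen}) by
\begin{equation}\label{defect}
D_\rho(z)=2\pi\rho y-\cP[\log w](z)-\log(\pi yK_\rho(z,z))\ge0,\qquad y>0 .
\end{equation}
This quantity is a relative of the entropy function of \cite{BD}. It is subharmonic, and it is unchanged when $w$ is multiplied by a constant. For $0<\epsilon\le\rho$ and $y\ge1$, the test function $e^{-i\pi(\rho-\epsilon)t}m_\epsilon(t-x)$ gives
\begin{equation}\label{test}
D_\rho(z)\le2\pi\epsilon y-\cP[\log w](z)+\log\int|m_\epsilon(t-x)|^2w(t)\,dt\le2\pi\epsilon y+C_\epsilon\ja z^\theta .
\end{equation}
So $D_\rho=o(|z|)$ for $y\ge1$, and the Phragm\'en--Lindel\"of principle yields
\begin{equation}\label{PL}
D_\rho(z+i)\le\cP[D_\rho(\cdot+i)](z),\qquad y>0 .
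\end{equation}

Let $\Gamma(x)$ be the infimum of those $\Gamma$ for which a constant multiple of $w(x+\cdot)$ lies in $\cW(\theta,\Gamma)$. The first inequality in (\ref{test}) and (\ref{mult}) give
\begin{equation}\label{local}
D_\rho(x+i)\le C_\rho\,\Gamma(x)^{\eta'/(\eta'-\theta)},
\end{equation}
where $\eta'$ may be taken arbitrarily close to one.

Now let $\rho_0<\rho$. Multiplication by $e^{-i\pi(\rho'-\rho_0)z}$, with $\rho'\uparrow\rho$, shows that $K_{\rho-}(iy,iy)\ge e^{2\pi(\rho-\rho_0)y}K_{\rho_0}(iy,iy)$. Together with (\ref{jensen}), this gives $r(y)\ge\exp\{-D_{\rho_0}(iy)\}$. Comparing with (\ref{rzero}), (\ref{PL}) and (\ref{local}), we arrive at the second statement.

\begin{theorem}\label{t2}
If $\liminf_{y\to\infty}\cP[\Gamma(\cdot)^k](iy)<\infty$ for some $k>1/(1-\theta)$, then $w$ has no exceptional density.
\end{theorem}

\section{Local eigenvalue correlations}

We return to the model (\ref{model}). Prescribed arrangements of charges are treated first, and then random charges in the bulk and at the soft edge. The corresponding laws are given by Eqs.\ (\ref{limit}), (\ref{screen}) and (\ref{edge}).

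\subsection{Origin scaling limit and the universal law of a charge configuration}

In the variable $s$, the measure $\xi$ becomes $\omega_N=\sum\alpha_j\delta_{t_j}-n_N(t)\,dt$, with $t_j=N(e_j-\lambda_0)$. We suppose that the backgrounds $n_N$ are uniformly bounded. Fix $\theta_0<\theta<1$. A configuration $\omega$ of this form, finite or not, is called \emph{$\Gamma$-admissible} if for all $t$:
\begin{enumerate}
\item[(a)] its net charge between $0$ and $t$ is at most $\Gamma\ja t^{\theta_0}$ in modulus;
\item[(b)] at most $\Gamma\ja t^{\theta_0}$ charges lie in $[t-1,t+1]$;
\item[(c)] distinct negative charges obey $|t_j-t_k|\ge e^{-\Gamma}\ja{t_j}^{-2}$.
\end{enumerate}
Its potential and weight are
\[
H(z)=\int\log\Big|\frac{z-t}{i-t}\Big|\,d\omega(t),\qquad w(s)=e^{2H(s)},
\]
where the integral is improper. For $\omega_N$, this weight is a constant multiple of $e^{2h}$.

Integration by parts and (a) show that the integral converges and that $|H(s+i)|\le C\Gamma\ja s^{\theta_0}\log(2+|s|)$. Moreover,
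\begin{equation}\label{micro}
H(s)-H(s+i)=-\frac12\int\log\big(1+(s-t)^{-2}\big)\,d\omega(t).
\end{equation}
By (b), the background and the charges at distance more than $1$ from $s$ contribute $O(\Gamma\ja s^{\theta_0})$. Each remaining charge contributes an integrable logarithm. This bounds $\int\log^-w$.

For the upper bound on $w$, positive charges may be dropped from (\ref{micro}). By (c), every nearby negative charge except the closest contributes at most $C(\Gamma+\log(2+|s|))$. The closest gives a factor that is locally in $L^{1+c}$, because the charges stay away from $-\frac12$. Hence $w\in\cW(\theta,C\Gamma^2)$, with uniform local bounds in $L^{1+c}$. The same estimates show that $\cP[\log w]=2H$ in the upper half-plane.

Suppose now that $\Gamma$-admissible configurations $\omega_N$ converge vaguely to an admissible $\omega$. By (a), the part of $H_N$ outside a smooth cutoff at scale $R$ is locally $O(R^{\theta_0-1})$, uniformly in $N$. The other part converges in $L^1_{\rm loc}$, since $t\mapsto\log|\cdot-t|$ is continuous into $L^1_{\rm loc}$. The $L^{1+c}$ bound then gives $w_N\to w$ in $L^1_{\rm loc}$. Translating $\omega$ translates $w$, up to a constant factor. Theorems \ref{t1} and \ref{t2} therefore apply.

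\begin{theorem}\label{t3}
If the $\omega_N$ are $\Gamma$-admissible with a common $\Gamma$ and converge vaguely to an admissible $\omega$, then the limit (\ref{limit}) holds unless $\rho$ belongs to a countable set determined by $\omega$. This set is empty if all translates of $\omega$ are admissible with a common constant. The limit depends on $V$ and on the charges only through $\rho$ and $\omega$.
\end{theorem}

For one charge, $w\propto|s|^{2\alpha}$, and (\ref{limit}) is the Bessel kernel of \cite{KF,KV}. Finite clusters are covered at every density as well.

For the periodic array $t_j=j$, $\alpha_j=\alpha$, with neutralizing background, we may take $w=|2\sin\pi s|^{2\alpha}$. The orthonormal polynomials in $e^{2\pi is}$ for this weight on $[0,1]$ are \cite{Simon}
\[
\phi_k(s)=\frac{\Gamma(\alpha+1)}{\Gamma(2\alpha+1)}\sqrt{\frac{\Gamma(k+2\alpha+1)}{k!}}\;{}_2F_1(-k,\alpha+1;2\alpha+1;1-e^{2\pi is}),
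\]
where $\Gamma$ denotes Euler's function. Write $r=[r]+\{r\}$ for the integer and fractional parts. By Parseval's identity in the cell index, the map
\[
G\mapsto e^{-i\pi\rho s}\int_0^\rho G(r)\,e^{2\pi i\{r\}s}\phi_{[r]}(s)\,dr
\]
is an isometry from $L^2[0,\rho]$ into $L^2(w)$. Since $\deg\phi_k=k$, its range is the ordinary Paley--Wiener space of type $\pi\rho$. The range contains the functions (\ref{decay}), so it equals $\cB_\rho$ by Theorem \ref{t2}. Thus, for every $V$ satisfying our assumptions,
\begin{equation}\label{periodic}
K_\rho(s,s')=e^{-i\pi\rho(s-s')}\int_0^\rho e^{2\pi i\{r\}(s-s')}\phi_{[r]}(s)\overline{\phi_{[r]}(s')}\,dr .
\end{equation}
The fermions fill $[\rho]$ Bloch bands and part of the next one. Such decompositions are familiar for periodic spectral measures \cite{MP}, and the log-gas in a periodic potential is discussed in \cite{For}. The new point here is the universality of (\ref{periodic}).

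\subsection{Bulk scaling limit and the universal quenched law}

From now on the charges are random. The positions $e_j$ are independent, with a bounded, compactly supported density $p$. The strengths are independent copies of a variable $\alpha$, independent of the positions. We take
\[
M/N\to\kappa_0\in(0,\infty),\qquad n=M\,\E\alpha\;p,
\]
so that $\E\xi=0$. The disorder is quenched: (\ref{model}) is the conditional law of the eigenvalues given $\xi$.

Let $p$ be continuous at $\lambda_0$. Then $\omega_N$ converges in law to $\omega$, a Poisson process of charges with intensity $\kappa=\kappa_0p(\lambda_0)$ together with its neutralizing background.

Take $\theta_0=3/5$. Rosenthal's inequality gives $\E|\omega_N((0,j])|^{2k}\le C_kj^k$, and likewise on the negative axis. The number of charges in a unit interval has bounded moments of all orders. The expected number of pairs violating (c) is at most $Ce^{-\Gamma}$. Summing over unit intervals, we find that admissibility with constant $\Gamma$ fails with probability at most $C_k\Gamma^{-2k}$, for every $k\ge6$. This holds uniformly in $N$, and also for $\omega$.

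By stationarity, $\E\Gamma(x)^k$ is finite and independent of $x$ for every $k$. Fatou's lemma then verifies the hypothesis of Theorem \ref{t2} almost surely. Along any subsequence we can pass to a further one and use Skorokhod's representation, so that $\omega_N\to\omega$ almost surely with bounded admissibility constants. Theorem \ref{t3} then gives the limit. Denote the limiting eigenvalue process by $X$. The joint law of $(X,\omega)$ is translation invariant.

To describe $X$ at large distances, introduce the total charge and its Poisson integral,
\[
\Theta=X+\omega-\rho\,dt,\qquad\Lambda(z)=\int\frac y{|t-z|^2}\,d\Theta(t).
\]
Since $\cP[\log w]=2H$ and $\partial_yH=\int y|t-z|^{-2}d\omega$, Eqs.\ (\ref{ident}) and (\ref{defect}) give
\[
\Big|\E[\Lambda(z)\mid\omega]+\tfrac12\partial_yD_\rho(z)\Big|\le\frac1{2y}.
\]
By (\ref{PL}), (\ref{local}) and stationarity, $\E D_\rho(z)\le C$ for $y\ge1$. The conditional mean of $\Lambda$ is harmonic. Average it over the disc of radius $y/2$ against a smooth radial kernel, and integrate the term with $D_\rho$ by parts. This gives $\E|\E[\Lambda(z)\mid\omega]|\le C/y$ for $y\ge2$.

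Let $\Pi$ be the projection with kernel (\ref{limit}). The conditional variance of a real linear statistic $\int\phi\,dX$ is the squared Hilbert--Schmidt norm of $(1-\Pi)\phi\Pi$. For $\phi=1/(t-z)$ this operator annihilates the states that vanish at $z$. It therefore has rank at most one and norm at most $1/|y|$. Using this at $z$ and $\bar z$, we see that the conditional variance of $\Lambda(z)$ is at most $y^{-2}$. Hence, by harmonicity,
\begin{equation}\label{Lam}
\E|\Lambda(z)|\le C/y,\qquad\E|\nabla\Lambda(z)|\le C/y^2\qquad(y\ge4).
\end{equation}
Letting $y\to\infty$ shows that $X$ has mean intensity $\rho$.

For $L\ge4$ put $f(y)=\int_0^L\Lambda(x+iy)\,dx$. Then $f''(y)=\partial_x\Lambda(iy)-\partial_x\Lambda(L+iy)$. Taylor's formula
\[
f(4)=f(L)-(L-4)f'(L)+\int_4^L(y-4)f''(y)\,dy
\]
and (\ref{Lam}) give $\E|f(4)|\le C\log L$. The quantity $f(4)/\pi$ is the integral of $\cP[1_{[0,L]}](t+4i)$ against $\Theta$. This function differs from $1_{[0,L]}$ by $O(\log L)$ in $L^1$, and $\E|\Theta|\le C\,dt$. So $\E|\Theta([0,L])|\le C\log L$. The central limit theorem for $\omega([0,L])$ completes the proof of the next statement.

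\begin{theorem}\label{t4}
Jointly with $\omega_N$, the conditional law of the rescaled eigenvalues converges in distribution to the determinantal law (\ref{limit}) built on the Poisson charges $\omega$. This holds for every $\rho>0$. The limit depends only on $\rho$, $\kappa$ and the law of $\alpha$. It satisfies
\begin{equation}\label{screen}
\E\Big|X([0,L])+\sum_{t_j\in[0,L]}\alpha_j-(\rho+\kappa\,\E\alpha)L\Big|\le C\log L\qquad(L\ge4).
\end{equation}
In particular, $(X([0,L])-\rho L)/\sqrt L$ tends in law to a centred Gaussian of variance $\kappa\,\E\alpha^2$.
\end{theorem}

For the sine process these fluctuations are only of order $\sqrt{\log L}$. Any positive density of nonzero random charges therefore changes the universality class.

\subsection{Soft-edge scaling limit and the universal Gaussian law}

Keep the random model, and let $V$ be real-analytic with
\[
\nu_D(\lambda)=\pi^{-1}g(\lambda)\sqrt{(\lambda-A)(B-\lambda)}\quad\text{on }S=[A,B].
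\]
Assume that $U<V$ off $S$, and that the analytic function $g$ is positive on $I=[A-\delta_1,B+\delta_1]$ for some $\delta_1>0$. Let $p$ be continuous and positive at $B$, and let $\E\alpha^2>0$.

The idea is to solve the equilibrium problem on a trial interval $J=[a,b]$, and to read off from the sign of the solution whether $b$ lies beyond the true edge. Fix $\tau\in\R$ and $\epsilon>0$, and put
\begin{gather*}
\gamma_N=(\log N/N)^{1/2},\qquad b=B+\tau\gamma_N,\qquad\delta=\epsilon\gamma_N,\\
\Delta=N^{-2/5},\qquad a=A+\Delta,\qquad\Omega=(\log N)^{1/4}(N\delta)^{1/2},\qquad d(x)=1+|x-b|/\delta .
\end{gather*}
These choices ensure that
\begin{equation}\label{scales}
\log^2N\ll\Omega\ll N\delta^{3/2},\qquad N\Delta^{3/2}\ll\Omega\delta^{-1/3},\qquad\Delta^2\ll\delta\ll\Delta .
\end{equation}
Below, $O$ and $o$ estimates are uniform in $x$ and hold in probability.

\emph{Smoothing the random field.} Rosenthal's inequality bounds the $L^4$ norm of the random variable $\int\phi\,d\xi$ by
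\begin{equation}\label{ros}
C\big(N^{1/2}\|\phi\|_2+N^{1/4}\|\phi\|_4\big),
\end{equation}
where the norms of $\phi$ are taken over the support of $p$. For $1/N\le y\le\delta$, both $\partial_yh(x+iy)$ and $y\partial_x\partial_yh(x+iy)$ thus have $L^4$ norm at most $C(N/y)^{1/2}$. The supremum of $|\partial_yh|$ over an $x$-interval of length $\delta$ then has norm at most $C(\delta/y)^{1/4}(N/y)^{1/2}$. Integration in $y$ gives $C(N\delta)^{1/2}$. Apply Markov's inequality on consecutive intervals. Since $\sum j^{-4/3}<\infty$,
\begin{equation}\label{E1}
h(x+i/N)-h(x+i\delta)=o\big(\Omega\,d(x)^{1/3}\big).
\end{equation}

With probability tending to one, the charges are $N^{-3}$-separated and no interval of length $1/N$ holds more than $\log N$ of them. The argument following (\ref{micro}) then applies to $h_0(x)=h(x)-h(x+i/N)$ and gives
\begin{equation}\label{E2}
N^2\int_{x-N^{-2}}^{x+N^{-2}}|h_0|\le C\log^2N,\qquad\int_x^{x+1}e^{2h_0}\le e^{C\log^2N}.
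\end{equation}
Also, the empirical process bound $\sup_t|\xi((-\infty,t])|=O(\sqrt N)$ gives $h(x+i\delta)=o(N\ja x)$.

\emph{The trial problem.} Put $F(x)=NV(x)-h(x+i\delta)$ and $q(z)=\sqrt{(z-a)(z-b)}\sim z$. Let $U_J$ be the continuous function that is harmonic off $J$, equals $F$ on $J$, and is $N\log|z|+O(1)$ at infinity. The classical inversion formula for the finite Hilbert transform expresses it through
\[
R(x)=N+\frac1\pi\int_a^b\frac{F'(t)-F'(x)}{t-x}|q(t)|\,dt+\Big(\frac{a+b}2-x\Big)F'(x).
\]
Namely, $U_J$ is a constant plus the potential of the signed density $R/(\pi|q|)$ on $J$, and
\begin{equation}\label{ode}
(F-U_J)'=-R/q\qquad\text{on }\R\setminus J .
\end{equation}

The first term and the contribution of $V$ add up to
\[
N-\frac N{2\pi i}\oint\frac{V'(z)q(z)}{z-x}\,dz,
\]
on a fixed contour around $I$. Insert $V'(z)=\int\nu_D(t)(z-t)^{-1}dt+g(z)\sqrt{(z-A)(z-B)}$. The Stieltjes transform cancels the term $N$. On the contour, $\sqrt{(z-a)(z-A)}=z-\frac{a+A}2+O(\Delta^2)$, and similarly at the other end.

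The contribution of $h$ follows from $\pi^{-1}\int_a^b|q(t)|(\zeta-t)^{-1}dt=\zeta-\frac{a+b}2-q(\zeta)$. Altogether, on $I$,
\begin{gather}
R(x)=Ng(x)\Big(x-\frac{a+A}2\Big)\Big(\frac{b+B}2-x\Big)-Y(x)+O(N\Delta^2),\label{R}\\
Y(x)=\int\Big(\Re\frac{q(\zeta)}{\zeta-x}-1\Big)d\xi(t),\qquad\zeta=t+i\delta .\nonumber
\end{gather}

The kernel of $Y(x)-Y(b)$ is bounded by $C|x-b|\,|\zeta-x|^{-1}|\zeta-b|^{-1/2}$. That of $\delta Y'(x)$ is bounded by $C\delta|\zeta-b|^{1/2}|\zeta-x|^{-2}$. By (\ref{ros}), both variables have $L^4$ norm at most $C(Nd(x))^{1/2}$. So does the supremum of $|Y-Y(b)|$ over an interval of length $\delta$ around $x$. Since $\sum_j(N\delta^2j)^{-2}\to0$, Markov's inequality gives
\[
Y(x)-Y(b)=o\big(N(|x-b|+\delta)\big).
\]
The same holds with $a$ in place of $b$.

The variable $Y(b)$ is a centred sum of $M$ independent terms of size $O(\delta^{-1/2})$. Its kernel is asymptotic to $\sqrt{(B-A)/(t-b)}$ for $\delta\ll t-b\ll1$, and its square has bounded integral over $t<b+\delta$. Hence
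\[
\operatorname{Var}Y(b)\sim M\,\E\alpha^2\,p(B)(B-A)\log(1/\delta).
\]
Similarly, $Y(a)=O(N\gamma_N)$. Define
\[
b_*=B-\frac{2Y(b)}{Ng(B)(B-A)} .
\]
By Lindeberg's theorem, $(b_*-B)/\gamma_N$ tends to a centred Gaussian of variance
\begin{equation}\label{sigma}
\sigma_B^2=\frac{2\kappa_0\,p(B)\,\E\alpha^2}{g(B)^2(B-A)} .
\end{equation}
On the right and left halves of $I$, respectively, (\ref{R}) now reads
\begin{align}
R(x)/N&=g(x)(x-A)(b-x)+\tfrac12g(B)(B-A)(b_*-b)+o(|x-b|+\delta),\label{right}\\
R(x)/N&=g(x)(B-x)(x-a+\Delta/2)+o(|x-a|+\Delta).\label{left}
\end{align}
The density $R/(\pi N|q|)$ therefore tends to $\nu_D$ in $L^1$, and uniformly near the midpoint of $J$. It follows that $U_J/N-U\to0$ uniformly on $\R\setminus I$. With (\ref{ode}) and (\ref{left}), we obtain
\begin{equation}\label{far}
F-U_J\ge cN\ja x\ \text{ off }I,\qquad F-U_J\ge-CN\Delta^{3/2}\ \text{ on }[A-\delta_1,a].
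\end{equation}

\emph{A bound for all states.} The barrier (\ref{barrier}) is used again, in the form
\[
\psi(z)=\Omega\Big[C_1+C_2\,\psi_{2/3,T}\Big(\sqrt{(b-z)/\delta}\Big)\Big],\qquad T^2=\frac{b-a}{2\delta}.
\]
Choose $C_1,C_2$, independent of $\epsilon$ and $\tau$, so that $\psi\ge\Omega d^{1/3}$ on $[A-\delta_1,b]$ and $\psi\ge0$ further to the left. Then $\psi(b)=C_1\Omega$, and $\psi\le C\Omega d^{1/3}$ on $\R$. Up to a constant, $\psi$ is the potential of a positive measure on the right half of $J$. This measure has mass tending to infinity and density at most $C\Omega/\delta=o(N\sqrt\delta)$.

Let $\deg P<N$ and $\|P\|^2=\int|P|^2e^{-2NV+2h}$. The maximum $\mu$ of $|P|e^{-U_J-\psi}$ is attained at some $x\in J$. Since $|R|\le CN$, the functions $U_J$ and $\psi$ oscillate by $O(\log N)$ on discs of radius $3N^{-2}$. The same holds for $F$ and $NV$ on the corresponding intervals of $I$. Apply (\ref{harnack}) on this scale, followed by Jensen's inequality, (\ref{E1}) and (\ref{E2}). We get
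\[
\|P\|^2\ge\mu^2\exp\{2\psi(x)-o(\Omega d(x)^{1/3})\}\ge\mu^2,
\]
that is,
\begin{equation}\label{allP}
|P(z)|\le\|P\|\,e^{U_J(z)+\psi(z)}\qquad(z\in\mathbb C).
\end{equation}

\emph{The case $b_*\le b$.} By (\ref{ode}) and (\ref{right}), $F-U_J\ge cN(x-b)^{3/2}$ on $[b+\delta,B+\delta_1]$. By (\ref{allP}), the density of states is at most
\[
\exp\{2\psi(x)-2(F-U_J)(x)+2h(x)-2h(x+i\delta)\}.
\]
Eqs.\ (\ref{scales}), (\ref{E1}), (\ref{E2}) and (\ref{far}) show that its integral over $x>b+\delta$ tends to zero. So $\lambda_{\max}\le b+\delta$ with conditional probability tending to one.

\emph{The case $b_*\ge b+\delta$.} By (\ref{right}) and (\ref{left}), $R$ is positive on $J$, and $R/|q|\ge cN\sqrt\delta$ on its right half. Hence $U_J-\psi$ is a constant plus the potential of a positive measure on $J$ of mass at most $N-1$.

Let $P$ have its zeros where the distribution function of this measure takes the values $1,2,\dots$, and give $\log|P|$ the same additive constant. The two distribution functions differ by at most one. Integration by parts gives
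\[
\log|P(z)|=U_J(z)-\psi(z)+O(\log(N+|x|))\qquad\text{for }y=N^{-2}.
\]
Eq.\ (\ref{allP}) at $z=b+iN^{-2}$ now yields $\|P\|^2\ge\exp\{-4C_1\Omega-C\log N\}$.

On the other hand, $|P(x)|\le|P(x+iN^{-2})|$ because the zeros are real. Thus
\[
|P(x)|^2e^{-2NV+2h}\le(N+|x|)^C\exp\{-2\psi(x)-2(F-U_J)(x)+2h(x)-2h(x+i\delta)\}.
\]
Put $L_0=(5C_1)^3$. By (\ref{scales}), (\ref{E1}), (\ref{E2}) and (\ref{far}), the integral of this bound over $x\le b-L_0\delta$ is at most $e^{-5C_1\Omega}$. This is a vanishing fraction of $\|P\|^2$.

The conditional probability that $\lambda_{\max}\le b-L_0\delta$ is the Gram determinant of the $N$ orthonormal states restricted to that half-line. All eigenvalues of the Gram matrix lie in $[0,1]$, and the smallest is at most the fraction just estimated. This probability therefore tends to zero.

Let $G$ be the centred Gaussian distribution function of variance $\sigma_B^2$, and put $Z=(\lambda_{\max}-B)/\gamma_N$. The two cases give
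\[
\liminf\mathbb P(Z\le\tau+\epsilon)\ge G(\tau),\qquad\limsup\mathbb P(Z\le\tau-L_0\epsilon)\le G(\tau+\epsilon).
\]
Since $\tau$ and $\epsilon$ are arbitrary and $L_0$ does not depend on them, the last statement follows.

\begin{theorem}\label{t5}
Under the assumptions of this subsection, and under the joint law of the charges and the eigenvalues,
\begin{equation}\label{edge}
\sqrt{\frac N{\log N}}\,(\lambda_{\max}-B)\ \longrightarrow\ \mathcal N(0,\sigma_B^2)
\end{equation}
in distribution, with $\sigma_B^2$ given by (\ref{sigma}).
\end{theorem}

The logarithm has a simple origin. Charges inside the spectrum are screened. A charge at distance $t$ beyond the edge displaces it by an amount of order $N^{-1}t^{-1/2}$, so every dyadic range of $t$ between $\gamma_N$ and $1$ adds equally to the variance.

\section{Concluding remarks}

We have determined the local correlations of $U(N)$ invariant ensembles with up to order $N$ logarithmic singularities, by passing to the limit in the space occupied by the fictitious fermions. Two conclusions follow. (i) Inside the spectrum, the local Dyson density and the local arrangement of charges determine all correlations through the kernel (\ref{limit}). The sine law, the Bessel law, the periodic law (\ref{periodic}) and the quenched Poisson law are special cases. (ii) Random charges produce effects that a fixed number of singularities cannot: counting fluctuations of order $\sqrt L$, governed by (\ref{screen}), and the Gaussian edge law (\ref{edge}).

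The proofs use the determinantal structure and do not cover $\beta\ne2$. For a general weight in $\cW(\theta,\Gamma)$, Theorem \ref{t1} makes no assertion at the exceptional densities. The spacings between the largest eigenvalues in the random model remain to be found.

\end{document}
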